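\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{From integrality to Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ap\'ery-like recursions with integer solutions are expected to come from geometry. We prove a version of this in characteristic $p$. If $f\in1+t\Z_p[[t]]$ satisfies a linear differential equation with polynomial coefficients and $f(t)/f(t^p)$ continues analytically in Dwork's sense, then the resulting unit roots are Frobenius eigenvalues of a pure overconvergent $F$-isocrystal. For a Calabi--Yau operator of order $n$ we derive such a continuation, for almost all $p$, from the defining integrality conditions alone. The Frobenius polynomials of the operator then satisfy the Riemann hypothesis of weight $n-1$.
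\end{abstract}

\maketitle

Ap\'ery's numbers $a_k=\sum_j\binom kj^2\binom{k+j}j^2$ are integers, although their recursion asks for a division by $k^3$ at the $k$th step. Their generating function $f(t)$ is a period of a family of K3 surfaces, and much of their arithmetic can be traced to this. For instance, $f(t)/f(t^p)$ continues $p$-adically to the boundary of the unit disc, where it computes eigenvalues of Frobenius. The computer searches of Zagier \cite{Za09} and of Almkvist, van Enckevort, van Straten and Zudilin \cite{AESZ} go the other way. They select recursions by integrality alone, and one expects everything selected to be a Picard--Fuchs equation; this is a case of the Bombieri--Dwork conjecture. The irregular examples of F\"urnsinn, Radchenko and Zudilin \cite{FRZ26} show that integrality can also have other sources.

The available theorems lead from geometry, or from a Frobenius structure, to arithmetic \cite{Dw69,Ka85,MV16,BV21}. The closest to a converse that we know is the work of Vargas-Montoya \cite{VM23}, which relates the integrality of the mirror map to Frobenius structures over $\Z_p[[t]]$. These live on the open unit disc and do not see the fibres over finite fields. Here we start from a differential equation and integrality, with no variety and no Frobenius structure given, and construct a pure overconvergent $F$-isocrystal. By the theorems of Abe and Lafforgue, it has an $\ell$-adic companion and is automorphic over $\F_q(t)$.

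\section{Calabi--Yau recursions}
\label{s1}

Write $\theta=t\,\d/\d t$. An operator $L=\theta^n+A_{n-1}\theta^{n-1}+\dots+A_0$ of order $n\ge2$ is \emph{maximally unipotent} if the $A_l$ are power series vanishing at $t=0$. It then has solutions
\[
y_b=\sum_{k=0}^bF_{b-k}(t)\,\frac{\log^kt}{k!}\quad(0\le b<n),\qquad F_0(0)=1,\quad F_j(0)=0\;\text{ for } j>0.
\]
Put $f=F_0$ and $W_j=\det(\theta^ly_b)_{0\le l,b<j}$, so that $W_0=1$ and $W_1=f$. The $W_j$ are power series with constant term $1$. For $0<b<n$ let
\[
\alpha_b=\frac{W_{b-1}W_{b+1}}{W_b^2},\qquad
\fq_b=t\exp\int_0^t(\alpha_b-1)\,\frac{\d t}t .
\]
Thus $W_{b+1}/W_b=f\alpha_1\cdots\alpha_b$, and $\fq_1=\exp(y_1/y_0)$ is the canonical coordinate, inverse to the mirror map. We say that $L\in\Q(t)[\theta]$ is of \emph{Calabi--Yau type} if it is maximally unipotent and irreducible, and $f,\fq_1,\dots,\fq_{n-1}$ lie in $\Z_p[[t]]$ for almost all $p$.

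For $n=2$, and for self-dual $L$ of order $3$, the integrality conditions concern only $f$ and the mirror map. For self-dual $L$ of order $4$ one has $\fq_3=\fq_1$ and $\fq_2=\fq_1\prod_k(1-\fq_1^k)^{-k^2n_k}$, where the $n_k$ are the instanton numbers. So the Calabi--Yau operators of \cite{AESZ,St18} are of this type.

Fix a prime $p$. Let $\A$ be the field of series $\sum_{k\in\Z}a_kt^k$ with bounded $a_k\in\Q_p$ and $a_k\to0$ as $k\to-\infty$. It is complete for the Gauss valuation $v=\min v_p(a_k)$. Limits refer to $v$ unless we say otherwise, and a bar denotes reduction modulo $p$. For monic $Q\in t\Z_p[t]$ let $R_Q$ be the closure of $\Q_p[t,1/Q]$ in $\A$, and put $\R=\bigcup_QR_Q$. An element $x\in R_Q$ with $v(x)=0$ is a unit as soon as $\bar Q$ vanishes at the finite zeros of $\bar x$. In particular, $\R$ is a field.

Let $q=p^\kappa$. A series $f\in1+t\Z_p[[t]]$ has the \emph{Dwork property} for $q$ if $h=f(t)/f(t^q)$ lies in $\R$. This is the analytic continuation which Dwork's congruences \cite{Dw69} provide. For all but finitely many $z\in\overline\F_p$ one can then form the \emph{unit root}
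\[
u_f(z)=h([z])\,h([z]^q)\cdots h([z]^{q^{d-1}}),
\]
where $[z]$ is the Teichm\"uller lift and $d=[\F_q(z):\F_q]$. An $F$-isocrystal over $\F_q$ is \emph{pure of weight} $w\in\Z$ if its Frobenius eigenvalues at the points of degree $d$ are algebraic numbers all of whose complex conjugates have absolute value $q^{dw/2}$.

\begin{theorem}
\label{cy}
Let $L$ be of Calabi--Yau type and of order $n$. For almost all primes $p$ there is a power $q$ of $p$ for which the following hold.

\textup{(a)} The series $f=W_1,W_2,\dots,W_n$ have the Dwork property for $q$.

\textup{(b)} Let $X$ be the complement in $\mathbb G_m/\F_q$ of the poles of the $A_l$. There is an absolutely irreducible overconvergent $F$-isocrystal on $X$, of rank $n$ and pure of weight $n-1$, whose Frobenius polynomial at all but finitely many points $z$ is
\begin{equation}
\prod_{b=0}^{n-1}\bigg(1-q^{bd}\,\frac{u_{W_{b+1}}(z)}{u_{W_b}(z)}\,T\bigg).
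\label{euler}
\end{equation}
\end{theorem}

For $n=4$ and $q=p$ these are the polynomials computed by Samol and van Straten \cite{SS08}, who start from an $F$-crystal. We prove part (a) now and part (b) in Section~\ref{s3}.

Define $\phi\sum a_kt^k=\sum a_kt^{pk}$ and $\psi\sum a_kt^k=\sum a_{pk}t^k$. These operators preserve each $R_Q$ and satisfy
\[
\psi(\phi(x)y)=x\,\psi(y),\qquad \theta\phi=p\phi\theta,\qquad \psi\theta=p\theta\psi .
\]
For a continuous $c\colon\Z_p\to\Z_p$ put $c(\theta)\sum a_kt^k=\sum c(k)a_kt^k$. By Mahler's theorem $c(\theta)$ is a convergent $\Z_p$-combination of the operators $\binom\theta k$, none of which decreases $v$. The indicator function of $p^i\Z_p$ gives $\phi^i\psi^i$. The next two lemmas adapt Dwork's construction of the unit root \cite{Dw69} to a situation with no Frobenius.

\begin{lemma}
\label{limit}
Let $\alpha\in1+t\Z_p[[t]]$. Suppose that $\theta\alpha/\alpha\in\R$ and that $\psi^i\alpha$ converges to a limit $\alpha^\circ$. Then $\alpha/\alpha^\circ\in\R$, and $\alpha$ has the Dwork property for $p$.
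\end{lemma}

\begin{proof}
If $\theta\alpha/\alpha\in R_Q$, then every $\binom\theta k\alpha/\alpha$ is an element of $R_Q$ with $v\ge0$. Hence $\rho_i=\phi^i\psi^i\alpha/\alpha\in R_Q$. We have
\[
\bar\rho_{i+1}/\bar\rho_i=\Big(\big(\overline{\psi^{i+1}\alpha}\big)^{p}\big/\,\overline{\psi^i\alpha}\Big)^{p^i}.
\]
The series in the outer brackets is rational, because its $p^i$th power is, and it takes finitely many values as $i$ varies. So one enlargement of $Q$ makes all the $\rho_i$ units. Now $\psi^i\alpha/\phi\psi^{i+1}\alpha=\psi^i(\rho_i/\rho_{i+1})$ lies in $R_Q$, and likewise its inverse. In the limit $\alpha^\circ/\phi\alpha^\circ\in R_Q^\times$. Therefore $\alpha/\alpha^\circ=\lim\rho_i^{-1}\phi^i\alpha^\circ/\alpha^\circ\in R_Q$, and $\alpha/\phi\alpha\in\R$ follows.
\end{proof}

Call a maximally unipotent $L$ over $\Q_p[[t]]$ \emph{integral} if all the $W_j$ lie in $\Z_p[[t]]$. Let $L_b$ be the monic operator of order $b$ killing $y_0,\dots,y_{b-1}$, and put $E_b=(W_b/W_{b+1})L_b$. Then $E_by_b=1$, and comparing kernels and leading terms gives
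\begin{equation}
E_0=f^{-1},\qquad \theta E_{b-1}=\alpha_bE_b,\qquad \theta E_{n-1}=(W_{n-1}/W_n)L .
\label{chain}
\end{equation}
So an integral $L$ has coefficients in $\Z_p[[t]]$, and $E_0,\dots,E_{n-1}$ form a basis of the module $\Lambda_0$ of operators over $\Z_p[[t]]$ modulo left multiples of $L$. Write $\one=fE_0$ for the class of the identity, and put
\[
\Lambda_i=\bigoplus_{b=0}^{n-1}\Z_p[[t]]\,p^{-ib}E_b .
\]

By \eqref{chain}, the series $S_b=(1+u)^\theta E_b$ satisfy $(1+u)\,\d S_{b-1}/\d u=\alpha_b(t+tu)S_b$. Integrating repeatedly, we find that the coefficient of $E_b$ in $\binom\theta k\one$ is
\begin{equation}
\sum_{k\ge k_1>\dots>k_b>0}\binom\theta{k-k_1}f\cdot
\frac{\omega_1[k_1-k_2]\cdots\omega_{b-1}[k_{b-1}-k_b]\,\omega_b[k_b]}{k_1\cdots k_b},
\label{taylor}
\end{equation}
where $\omega_a[k]=\binom{\theta-1}{k-1}\alpha_a\in\Z_p[[t]]$; for $b=0$ it is $\binom\theta kf$. Since the $k_a$ are distinct, $v(k_1\cdots k_b)\le ib+v(\lfloor k/p^i\rfloor!)$. Thus
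\begin{equation}
\lfloor k/p^i\rfloor!\,\binom\theta k\one\in\Lambda_i\quad\text{for all } i,k\ge0 .
\label{lattice}
\end{equation}

\begin{lemma}
\label{flag}
Let $L$ be integral with coefficients in $\R$, and let $p\ge n$. Assume one of the following:

\textup{(i)} there is $P\in1+t\Z_p[t]$ such that $P$ and all $PA_l$ are polynomials of degree at most $\delta$;

\textup{(ii)} each sequence $\psi^i\alpha_b$ converges.

\noindent Then every $L_j$ has coefficients in $\R$; in particular, $\theta W_j/W_j\in\R$. If \textup{(i)} holds and $\psi\alpha_b\equiv\alpha_b\bmod p$ for all $b$, then the $\bar\alpha_b^{\,p-1}$ are rational functions of degree at most $4n^2\delta p$.
\end{lemma}

\begin{proof}
Let $i\ge1$ and $0<m<n$, and take $k=mp^i$ in \eqref{taylor}. At most $m$ of the $k_a$ are divisible by $p^i$, and none by $p^{i+1}$. Also $\omega_a[p^i]\equiv\phi^i\psi^i\alpha_a\bmod p$ by Lucas' theorem. Hence the coordinate of $m!\binom\theta{mp^i}\one$ on $p^{-ib}E_b$ is divisible by $p$ if $b>m$, and is congruent to $f\prod_{a\le m}\phi^i\psi^i\alpha_a$ if $b=m$.

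Fix $0<j<n$. It follows that
\[
\bigwedge_{m=j}^{n-1}p^{im}\,m!\binom\theta{mp^i}\one\equiv T_i\cdot L_j\wedge\dots\wedge L_{n-1}\pmod{p^i},
\]
where $T_i$ is the coordinate of the left-hand side on $\theta^j\wedge\dots\wedge\theta^{n-1}$, and
\begin{equation}
\bar T_i=\bar\beta_i^{\,p^i}/\bar\beta_0,\qquad \beta_i=\prod_{m=j}^{n-1}\prod_{a=1}^m\psi^i\alpha_a .
\label{hasse}
\end{equation}
In the basis formed from $1,\theta,\dots,\theta^{n-1}$, the coordinates of the left-hand side lie in an $R_Q$ independent of $i$. The coefficients of $L_j$ are among the coordinates of $L_j\wedge\dots\wedge L_{n-1}$. It therefore suffices to make all the $T_i$ units by one enlargement of $Q$.

Put $T_0=1$. Since $\bar T_{i+1}/\bar T_i=(\bar\beta_{i+1}^{\,p}/\bar\beta_i)^{p^i}$, this can be done if the rational functions $\bar\beta_{i+1}^{\,p}/\bar\beta_i$ form a finite set. That is clear in case (ii). In case (i) the coordinates of $\binom\theta k\one$ have the form $B/P^k$ with $\deg B\le\delta k$. So $\deg\bar T_i\le n^2\delta p^i$, and $\bar\beta_{i+1}^{\,p}/\bar\beta_i$ has degree at most $2n^2\delta p$. The last assertion follows from \eqref{hasse} with $i=1$ on taking quotients for consecutive $j$ twice.
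\end{proof}

\begin{proof}[Proof of \autoref{cy}\,\textup{(a)}]
For almost all $p$ the series $\alpha_b=\theta\fq_b/\fq_b$ are $p$-integral, so $L$ is integral, and \autoref{flag}\,(i) applies. By the Dieudonn\'e--Dwork lemma, the integrality of $\fq_b$ gives $\phi\alpha_b-\alpha_b\in\theta\Z_p[[t]]$. Hence
\[
\psi^{i+1}\alpha_b\equiv\psi^i\alpha_b\pmod{p^{i+1}},
\]
and \autoref{limit} shows that each $\alpha_b$ has the Dwork property for $p$.

The series $W_n$ satisfies $\theta W_n=-A_{n-1}W_n$ and is $p$-integral for almost all $p$. By the order one case of Grothendieck's conjecture \cite{Ho81}, $W_n^m\in\Q(t)$ for some $m\ge1$. Each $W_j^{nm}$ is a monomial in $W_n^m$ and the $\alpha_b$. By \autoref{flag},
\begin{equation}
\bar W_j^{\,nm(p-1)}\ \text{ is a rational function of degree at most } Cp,
\label{degree}
\end{equation}
with $C$ independent of $p$.

For $p\nmid nm$ choose $q=p^\kappa$ with $nm(p-1)\mid q-1$, and put $h=W_j/\phi^\kappa W_j$. Then $h^{nm}\in\R$, and $\bar h=\bar W_j^{1-q}$ is rational. Dividing $h$ by a rational lift of $\bar h$ and taking the $nm$th root by the binomial series, we get $h\in\R$.
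\end{proof}

\begin{remark}
One can take $\kappa\le nm$, but not always $\kappa=1$. Indeed, multiplying all solutions by $(1-t)^{1/7}$ does not change the $\fq_b$.
\end{remark}

\begin{remark}
The mirror map can be replaced by the Gauss congruences $a_{kp^s}\equiv a_{kp^{s-1}}\bmod p^s$ for the coefficients of $f$. If they hold for an $L$ as in \autoref{flag}\,(i), then the two lemmas give $f$ the Dwork property for $p$, so \autoref{general} below applies. For the Ap\'ery-like recursions of \cite{Za09} and \cite[Remark~4]{FRZ26} with integer parameters, and odd $p$, the operator is integral as soon as $f$ is.
\end{remark}

\section{A general converse statement}
\label{s2}

The following result needs no hypothesis on the singularities of the equation. In particular, it applies to integer series which diverge over $\mathbb C$.

\begin{theorem}
\label{general}
Let $f\in1+t\Z_p[[t]]$ satisfy a homogeneous linear differential equation of order $n$ over $\Q_p(t)$ and have the Dwork property for $q$. Then there is a pure, absolutely irreducible overconvergent $F$-isocrystal of rank at most $n$, on a dense open subset of $\mathbb G_m/\F_q$, which has $u_f(z)$ as a Frobenius eigenvalue at all but finitely many $z$. In particular, these unit roots are Weil numbers of a fixed weight.
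\end{theorem}

We obtain the isocrystal from the limits of $\psi^if$. The difficulty is to show that overconvergence survives the limit. In this section we allow coefficients in a finite extension $K$ of $\Q_p$, and all operators are $K$-linear.

Let $\mathcal F_k=\{B/Q^k:B\in K[t],\ \deg B\le2k\deg Q\}$. An orthonormal basis adapted to this filtration writes each $x\in R_Q$ as $\sum_kx_k$ with $x_k\in\mathcal F_k$. For $\sigma\ge0$ put
\[
v_\sigma(x)=\inf_k\big(v(x_k)-\sigma k\big).
\]
This is concave in $\sigma$, and $v_0=v$. We have
\[
v_\sigma(xy)\ge v_\sigma(x)+v_\sigma(y),\qquad v_\sigma(\theta x)\ge v_\sigma(x)-\sigma,\qquad v_\sigma(t^{\pm1})\ge-\sigma .
\]
For $\sigma>0$ the sets $\{v_\sigma\ge-C\}$ are compact.

Write $Q^p=\phi Q+pG$ and $m=\lceil k/p\rceil$. For $B/Q^k\in\mathcal F_k$, the $l$th term of
\begin{equation}
\psi\bigg(\frac B{Q^k}\bigg)=\sum_{l\ge0}\binom{-m}l\,p^l\,\frac{\psi(BQ^{pm-k}G^l)}{Q^{m+l}}
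\label{contract}
\end{equation}
lies in $\mathcal F_{m+l}$. For $0<\sigma\le1$ this gives $v_\sigma(\psi x)\ge v_{\sigma/p}(x)-\sigma$, and hence
\begin{equation}
v_\sigma(\psi^ix)\ge v_{\sigma/p^i}(x)-2\sigma\quad\text{for all } i .
\label{psi}
\end{equation}

The elements with $v_\sigma(x)>-\infty$ for some $\sigma>0$ form the Monsky--Washnitzer algebra $R_Q^\dagger$ of the open set $\bar Q\ne0$, a principal ideal domain. The union $\R^\dagger$ of the $R_Q^\dagger$ is a field, namely the local ring of the Berkovich line at the Gauss point.

A \emph{connection} is a free module $V$ of finite rank $n$ with an operator $\theta$ obeying Leibniz' rule. We measure its elements by their coordinates in a basis. It is \emph{solvable} if $v\big(\binom\theta kx\big)\ge-o(k)$ for every $x\in V$. Solvable connections over $R_Q^\dagger$ are the overconvergent isocrystals. An $F$-isocrystal has in addition a $\phi^\kappa$-semilinear map $\Phi$, with $\theta\Phi=q\Phi\theta$, whose image spans $V$.

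For $x$ in a solvable connection over $R_Q^\dagger$ there are $0<\sigma_0\le1\le C_0$ with
\begin{equation}
v_{\sigma_0}\Big(\tbinom\theta kx\Big)\ge-C_0(k+1),\qquad
v\Big(\tbinom\theta kx\Big)\ge-(n-1)\log_p(k+1)-C_0 .
\label{growth}
\end{equation}
The first bound is immediate by induction on $k$. The second is the Dwork--Robba bound \cite[Theorem~IV.3.1]{DGS94}.

Let $\X_i$ be the set of functions on $\Z_p$ which are convergent $\Z_p$-combinations of
\[
c_{a,l}(s)=\begin{cases}\big((s-a)/p^i\big)^l&\text{if } s\in a+p^i\Z_p,\\ 0&\text{otherwise,}\end{cases}
\qquad 0\le a<p^i,\quad l\ge0 .
\]
Then $\X_i\subset\X_{i+1}$, and on $\A$ we have
\begin{equation}
c_{a,l}(\theta)y=t^a\phi^i\big(\theta^l\psi^i(t^{-a}y)\big).
\label{section}
\end{equation}
By Amice's theorem \cite{Am64}, the functions $\lfloor k/p^i\rfloor!\binom sk$, $k\ge0$, form a second orthonormal basis of $\X_i$. Interpolating between the bounds \eqref{growth} by concavity, and using $v(\lfloor k/p^i\rfloor!)\ge\lfloor k/p^{i+1}\rfloor$, we see that this expansion defines $c(\theta)x\in V$ for every $c\in\X_i$.

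\begin{lemma}
\label{solvable}
A finite-dimensional $\theta$-stable $\R^\dagger$-subspace $\N$ of $\A$ is solvable. In particular, it is stable under every $\phi^i\psi^i$.
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\A$ be the completion of $\R^\dagger$. The Dwork--Robba decomposition by radii of convergence (\cite{DR77}; see \cite[Theorem~4.1.1]{PP13}) gives $\N=\N'\oplus\N''$, where $\N'$ is solvable and $\N''\otimes\mathcal E$ has no non-zero solvable quotient. The quotient $\mathcal E\N''\subset\A$ is solvable, since the $\binom\theta k$ do not decrease $v$ and all norms on a finite-dimensional $\mathcal E$-space are equivalent. Hence $\N''=0$.
\end{proof}

Call a sequence in $\A$ \emph{tight} if it is bounded and the coefficients of $t^{-k}$ tend to $0$ uniformly as $k\to\infty$. It converges \emph{weakly} if it is tight and converges coefficientwise. Every tight sequence has a weakly convergent subsequence. Weak limits commute with $\theta$, and with multiplication by a convergent sequence.

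We deduce \autoref{general} from the following compactness statement.

\begin{theorem}
\label{compact}
Let $V$ be a solvable connection of rank $n$ over $R_Q^\dagger$, and let $\ev\colon V\to\A$ be an $R_Q^\dagger$-linear map commuting with $\theta$. Given $x_1,\dots,x_m\in V$ and $\kappa\ge1$, there is a sequence of multiples $i\to\infty$ of $\kappa$ along which each $\psi^i\ev(x_\nu)$ has a weak limit $g_\nu$, and the series $\theta^lg_\nu$ \textup($l\ge0$, $1\le\nu\le m$\textup) generate a finite $R_Q^\dagger$-module of rank at most $n$.
\end{theorem}

\begin{proof}[Proof of \autoref{general}]
Put $\Phi=\phi^\kappa$ and $\Psi=\psi^\kappa$, and choose $Q$ with $h=f/\Phi f\in R_Q^\times$. Then
\[
\theta f/f=\sum_{k\ge0}q^k\Phi^k(\theta h/h)\in R_Q,\qquad \Psi(xf)=\Psi(xh)f .
\]
By \eqref{contract}, modulo $p^s$ the map $x\mapsto\Psi(xh)$ sends the integral elements of $\mathcal F_k$ to integral elements of $\mathcal F_{\lceil k/q\rceil+C_s}$. So all orbits modulo $p^s$ fall into one finite set. As in Hida's theory, the limit $e=\lim\Psi^{k!}$ therefore exists pointwise on $R_Qf$ and is a continuous projector.

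The image $H_Q$ of $e$ is finite-dimensional, since its unit ball is finite modulo $p$. It is non-zero, since $ef$ has constant term $1$. The operator $\Psi$ is an isometric automorphism of $H_Q$, and $\Psi^k(y-ey)\to0$ for all $y\in R_Qf$. Let $\M\subset\R f$ be the $\R^\dagger$-span of the $\theta^lH_Q$, $l\ge0$.

We claim that $\dim\M\le\dim\N$ for every non-zero finite-dimensional $\theta$-stable $\R^\dagger$-subspace $\N$ of $\R f$. Fix a basis of $\N$ and an element $y$ of this basis. Choose a multiple $Q'$ of $Q$ such that the basis spans a connection $V$ over $R_{Q'}^\dagger$ and $y/f\in R_{Q'}^\times$. By \autoref{solvable}, $V$ is solvable. As $R_{Q'}^\dagger y$ is dense in $R_{Q'}f$, there are $x_\nu\in V$ such that the $ex_\nu$ form a basis of $H_{Q'}$. Apply \autoref{compact}. Along a subsequence the isometries $\psi^i$ of $H_{Q'}$ converge to an automorphism, so the $g_\nu$ again form a basis of $H_{Q'}\supset H_Q$. This proves the claim.

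Taking for $\N$ the span of the derivatives of $f$, we get $\dim\M\le n$. Taking $\N\subset\M$, we see that $\M$ is irreducible. It is absolutely irreducible, because the construction commutes with extension of $K$.

By \autoref{solvable}, $\Phi H_Q=\Phi\Psi H_Q\subset\M$. Hence $\Phi\M\subset\M$, and $\Phi\M$ spans $\M$ by irreducibility. After enlarging $Q$, a basis of $\M$ thus spans an overconvergent $F$-isocrystal $M\subset R_Qf$ over $R_Q^\dagger$, and $M\otimes R_Q\to R_Qf$ is onto. This map commutes with $\Phi$, and $\Phi f=h^{-1}f$. So $u_f(z)$ is a Frobenius eigenvalue of the dual $M^\vee$.

It remains to prove purity. Take $K$ large enough. By the theorems of Abe and Lafforgue \cite{Ab18,La02} (see also \cite{Ke22}), an absolutely irreducible overconvergent $F$-isocrystal on a smooth curve is the twist by a constant $\lambda$ of one which has the Frobenius polynomials of an $\ell$-adic local system $\mathcal L$, pure of weight $0$. Apply this to $M^\vee$. We must show that $\lambda$ is a Weil number.

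If $\theta$ has a kernel on $M$, then $\M$ contains $1$, so $\M=\R^\dagger$ and there is nothing to prove. Otherwise the trace formula \cite{EL93} and Poincar\'e duality \cite{Ke06} give
\[
L(\mathcal L,\lambda T)=L(M^\vee,T)=\det(1-T\Phi^{-1}\mid M/\theta M).
\]
Here $M/\theta M$ is the finite-dimensional space $H^1_{\mathrm{rig}}$, on which Frobenius acts by $q\Phi$. Taking the constant term defines a functional on $M\subset\A$. It is non-zero because $t^{\pm1}M\subset M$, it kills $\theta M$, and it is invariant under $\Phi$. Hence $L(\mathcal L,\lambda)=0$. Thus $\lambda^{-1}$ is a Frobenius eigenvalue on $H^1_c(\mathcal L)$, and is a Weil number by Deligne's theorem \cite{De80}.
\end{proof}

\begin{proof}[Proof of \autoref{compact}]
We may assume that the $x_\nu$ include a basis of $V$ and that \eqref{growth} holds for all of them. By a \emph{determinant of level} $i$ we mean
\[
D=\det\big(c_1(\theta)x_{\nu_1},\dots,c_n(\theta)x_{\nu_n}\big)\in R_Q^\dagger,\qquad c_j\in\X_i .
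\]
Let $\mu_i$ be the least valuation of such a determinant. The sequence $\mu_i$ is non-increasing. By Amice's theorem and the second bound in \eqref{growth}, $\mu_i\ge-C(i+1)$.

Put $\sigma=\sigma_0/(pC_0)$. The main point is that every determinant of level $i$ satisfies
\begin{equation}
v_{\sigma/p^i}(D)\ge\mu_{i+1}-|\mu_0|-2n .
\label{key}
\end{equation}
By Amice's theorem it suffices to treat $D=\Delta\prod_j\lfloor k_j/p^i\rfloor!$, where $\Delta=\det\big(\binom\theta{k_j}x_{\nu_j}\big)_j$. Let $k=\sum_jk_j$ and $\tau=\sum_jv(\lfloor k_j/p^{i+1}\rfloor!)\ge0$. The definition of $\mu_{i+1}$ and the first bound in \eqref{growth} give
\[
v_0(\Delta)\ge\mu_{i+1}-\tau,\qquad v_{\sigma_0}(\Delta)\ge-C_0(k+n).
\]
Use concavity with the weight $\varepsilon=1/(C_0p^{i+1})$, together with $\mu_{i+1}\le\mu_0$:
\[
v_{\sigma/p^i}(\Delta)\ge(1-\varepsilon)(\mu_{i+1}-\tau)-\varepsilon C_0(k+n)
\ge\mu_{i+1}-|\mu_0|-\tau-\frac k{p^{i+1}}-n .
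\]
On the other hand,
\[
\sum_jv(\lfloor k_j/p^i\rfloor!)=\tau+\sum_j\lfloor k_j/p^{i+1}\rfloor\ge\tau+\frac k{p^{i+1}}-n .
\]
Adding the last two inequalities proves \eqref{key}.

Since $\mu_i$ decreases at most linearly, $\mu_i-\mu_{i+1}$ is bounded along an infinite set of multiples $i$ of $\kappa$. We consider only these $i$. The minimum $\mu_i$ is attained by vectors $z_j=c_{a_j,l_j}(\theta)x_{\nu_j}$; let $D$ be their determinant. By \eqref{section}, $\ev(z_j)=t^{a_j}\phi^i(w_j^{(i)})$ with
\[
w_j^{(i)}=\theta^{l_j}\psi^i\big(t^{-a_j}\ev(x_{\nu_j})\big).
\]
The sequences $w_j^{(i)}$ and $\psi^i\ev(x_\nu)$ are tight. Choose $0\le b<p^i$ with $v(\psi^i(t^{-b}D))=\mu_i$, and $\pi_i\in K$ with $v(\pi_i)=\mu_i$.

For $z=c_{0,l}(\theta)x_\nu$, Cramer's rule gives $Dz=\sum_jD_jz_j$, where the $D_j$ are determinants of level $i$. Apply $\ev$ and then $\pi_i^{-1}\psi^it^{-b}$. This yields
\begin{equation}
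\widetilde D^{(i)}\,\theta^l\psi^i\ev(x_\nu)=\sum_{j=1}^n\widetilde D_j^{(i)}w_j^{(i)},
\label{cramer}
\end{equation}
where $\widetilde D^{(i)}=\pi_i^{-1}\psi^i(t^{-b}D)$ and $\widetilde D_j^{(i)}=\pi_i^{-1}\psi^i(t^{a_j-b}D_j)$. The element $\widetilde D^{(i)}$ has valuation $0$ and does not depend on $l$ or $\nu$. By \eqref{key} and \eqref{psi}, all the $\widetilde D^{(i)}$ and $\widetilde D_j^{(i)}$ lie in one compact set $\{v_\sigma\ge-C\}$.

Pass to a subsequence along which $\widetilde D^{(i)}\to\widetilde D\ne0$, while $w_j^{(i)}\to w_j$ and $\psi^i\ev(x_\nu)\to g_\nu$ weakly. For fixed $l$ and $\nu$, a further subsequence in \eqref{cramer} gives $\widetilde D\,\theta^lg_\nu\in\sum_jR_Q^\dagger w_j$. The theorem follows, since $R_Q^\dagger$ is noetherian.
\end{proof}

\begin{remark}
The first step in the proof of \autoref{general} applies equally to the maps $y\mapsto\Psi(t^{-a}y)$ with $0\le a<q$. So the coefficients of $f$ modulo each $p^s$ form a $p$-automatic sequence. By \autoref{cy}\,(a), this consequence of Christol's conjecture on diagonals \cite{Ch90} holds for every operator of Calabi--Yau type and almost all $p$.
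\end{remark}

\begin{remark}
The irregular series $G=\sum u_kt^{2k}$ of \cite[Section~1]{FRZ26} gives an example of weight $0$. Let $p$ be odd, $b,c\in\Z_p$ and $\partial=t\theta$. Then $G$ solves the symmetric square of $\partial^2y=(\frac14+bt^2+ct^4)y$, and
\[
(\partial G)^2-2G\,\partial^2G+(1+4bt^2+4ct^4)G^2=1 .
\]
The $p$-curvature of the second order equation is invertible and traceless, so a solvable quotient of its symmetric square has rank at most one. \autoref{solvable} gives $\partial G/G\in\R^\dagger$, whence $G^2\in\R^\dagger$. It follows that $G$ has the Dwork property for $p$, with unit roots $\pm1$.
\end{remark}

\section{Rank and weight}
\label{s3}

We return to $K=\Q_p$ and to an operator $L$ of Calabi--Yau type. Take $p$ large and $q=p^\kappa$ as in the proof of \autoref{cy}\,(a). Let $Q_0$ be the monic multiple of $tP$, where $P$ is the least common denominator of the $A_l$, so that $X$ is the open set $\bar Q_0\ne0$. Let $\M$ and $M$ be attached to $f$ as above, and put $r=\dim\M$. The operators $L^{(i)}$ used below are Christol's Frobenius antecedents; see \cite{VM23} for their integrality in the maximally unipotent case.

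\begin{proof}[Proof of \autoref{cy}\,\textup{(b)}]
\emph{Step 1: the antecedents.}
Let $V$ be the module of operators over $R_{Q_0}^\dagger$ modulo left multiples of $L$, with $\ev(B)=Bf$ and $x_\nu=\theta^{\nu-1}\one$ for $1\le\nu\le n$. By \eqref{lattice}, $V$ is solvable, and $c(\theta)x_\nu\in\Lambda_i$ for all $c\in\X_i$.

For given $i$ put $\eta_l=c_{0,l}(\theta)\one$. Where $\theta$ acts as an integer plus a nilpotent operator, $c(\theta)$ is given by the Taylor expansion of $c$ at that integer. Applying this modulo $t$, we get $\eta_l\equiv p^{-il}E_l\bmod t\Lambda_i$ for $l<n$. So $\eta_0,\dots,\eta_{n-1}$ form a basis of $\Lambda_i$. They attain the minimum $\mu_i$, which equals $-i\binom n2$.

Let $L^{(i)}=\theta^n+\sum_lA_l^{(i)}\theta^l$ be the maximally unipotent operator whose solutions $y_b^{(i)}$ are formed from the series $p^{ij}\psi^iF_j$ in place of the $F_j$. A superscript $(i)$ marks the objects attached to it. With $\phi\log t=p\log t$, the same Taylor expansion gives
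\begin{equation}
\eta_l\,y_b=p^{-ib}\phi^i\big(\theta^ly_b^{(i)}\big).
\label{eta}
\end{equation}
Hence $\eta_n=-\sum_l\phi^i(A_l^{(i)})\,\eta_l$. Since the matrix $(E_ay_b)$ is unitriangular, \eqref{eta} also shows that $\phi^iW_j^{(i)}$ is a leading minor of the matrix expressing the $\eta_l$ through the $p^{-ib}E_b$. So $L^{(i)}$ is integral.

Write $E_{b-1}^{(i)}=\sum_lB_l\theta^l$. By \eqref{eta}, the element $\sum_l\phi^i(B_l)\eta_l$ of $\Lambda_i$ has the form
\[
p^{-i(b-1)}E_{b-1}+\xi\,p^{-ib}E_b+\dotsb,\qquad \xi\in\Z_p[[t]].
\]
Let it act on $p^{ib}y_b$ and apply $\theta$. This gives $p^i\phi^i\alpha_b^{(i)}=p^i\alpha_b+\theta\xi$, and therefore
\begin{equation}
\alpha_b^{(i)}=\psi^i\alpha_b+\theta\psi^i\xi .
\label{alpha}
\end{equation}

\emph{Step 2: the limit.}
Take the sequence of $i$ supplied by \autoref{compact}, and refine it so that the $W_j^{(i)}$ and the series $\psi^i\xi$ converge coefficientwise. We obtain an integral limit operator $L^{(\infty)}$. Its holomorphic solution $g=\lim\psi^if$ lies in $H_Q$, so its derivatives span $\M$.

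In the proof of \autoref{compact} we may take $z_j=\eta_{j-1}$ and $z=\eta_n$. Then $\widetilde D_{l+1}^{(i)}=-A_l^{(i)}\widetilde D^{(i)}$. So the coefficients of $L^{(\infty)}$ lie in the fraction field of $R_{Q_0}^\dagger$.

By \eqref{alpha}, $\alpha_b^{(\infty)}\in\alpha_b^\circ+\theta\Z_p[[t]]$, where $\alpha_b^\circ=\lim\psi^i\alpha_b$. Thus $\psi^k\alpha_b^{(\infty)}\to\alpha_b^\circ$. By \autoref{flag}\,(ii), the $L_b^{(\infty)}$ have coefficients in $\R$. By \autoref{limit}, $\alpha_b^{(\infty)}\in\R\alpha_b^\circ=\R\alpha_b$. As $g\in\R f$, we conclude that
\begin{equation}
W_j^{(\infty)}\in\R\,W_j\quad\text{for all } j .
\label{same}
\end{equation}

\emph{Step 3: the eigenvalues.}
In this step $E_b$ and $\alpha_b$ refer to $L^{(\infty)}$, and we work over $\A$. We have
\[
\theta(E_b+\gamma E_{b+1}+\dotsb)=(\alpha_{b+1}+\theta\gamma)E_{b+1}+\dotsb,
\]
and $\alpha_{b+1}+\theta\gamma$ has constant term $1$. So the only non-zero $\theta$-stable subspaces of the module of $L^{(\infty)}$ are the spans of $E_b,\dots,E_{n-1}$. Its quotient $\M\otimes\A$ therefore has the basis $E_0,\dots,E_{r-1}$, and $\Phi$ is triangular in this basis:
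\[
\Phi E_b=\lambda_bE_b+\gamma_bE_{b+1}+\dotsb .
\]
The relation $\theta\Phi=q\Phi\theta$ shows that the $\lambda_b$ are constants and that
\[
\lambda_{b-1}\alpha_b+\theta\gamma_{b-1}=q\lambda_b\Phi\alpha_b .
\]
Taking constant terms gives $\lambda_b=\lambda_{b-1}/q$. The multiplication map $\M\otimes\A\to\A$ commutes with $\Phi$, sends $E_0$ to $1$ and kills the other $E_b$. Hence $\lambda_0=1$ and $\lambda_b=q^{-b}$.

By \eqref{same}, the vectors $(W_{b+1}/W_b)E_b$ are $\R$-multiples of the $L_b^{(\infty)}$, so they form a basis of $\M\otimes\R$. In it $\Phi$ is triangular with diagonal entries
\begin{equation}
q^{-b}\,\frac{\Phi(W_{b+1}/W_b)}{W_{b+1}/W_b},\qquad 0\le b<r .
\label{diag}
\end{equation}
Thus at all but finitely many $z$ the Frobenius polynomial of $M^\vee$ consists of the first $r$ factors of \eqref{euler}.

\emph{Step 4: extension to $X$.}
By \autoref{compact}, the $\theta^lg$ generate a finite $R_{Q_0}^\dagger$-module $M'$. It is solvable, by \eqref{lattice} applied to $L^{(\infty)}$. So $M'$ is an overconvergent isocrystal on $X$, and $M$ is a quotient of its restriction to a dense open subset. For overconvergent isocrystals on a smooth variety, restriction to a dense open subset is fully faithful, and subobjects of a restriction extend \cite[Theorem~5.2.1 and Proposition~5.3.1]{Ke07}. Hence $M$ extends to $X$, together with its Frobenius.

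\emph{Step 5: the rank.}
The determinant of this extension is free over $R_{Q_0}^\dagger$. Comparing it with the product of the entries \eqref{diag}, we obtain
\[
\Phi W_r/W_r=\varepsilon\,\Phi c/c,\qquad \varepsilon\in R_{Q_0}^\times,\quad c\in\R^\times,\quad v(\varepsilon)=v(c)=0 .
\]
Modulo $p$ this reads $\bar W_r^{\,q-1}=\bar\varepsilon\,\bar c^{\,q-1}$. So the zeros and poles of $\bar W_r^{\,q-1}$ on $X$ have orders divisible by $q-1$. By \eqref{degree}, this function has degree at most $C'(q-1)$, with $C'$ independent of $p$. Its zeros and poles are therefore bounded in number, and its logarithmic derivative $-\theta\bar W_r/\bar W_r$ is a rational function of bounded degree.

Suppose that the same $r<n$ occurs for infinitely many $p$. Then all minors of some fixed size in the Hankel matrix of $\theta W_r/W_r\in\Q[[t]]$ vanish modulo infinitely many primes. Hence they vanish, and $\theta W_r/W_r\in\Q(t)$. The differential Galois group of $L$ thus acts on $W_r$ by scalars.

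Now consider any $r$-dimensional space of solutions. It has a basis whose leading terms are $y_{b_1},\dots,y_{b_r}$ with $b_1<\dots<b_r$. The coefficient of $t^0$ in its Wronskian is a polynomial in $\log t$ of degree $\sum_jb_j-\binom r2$. So the span of $y_0,\dots,y_{r-1}$ is the only such space whose Wronskian is free of logarithms, and it must be Galois invariant. Then $L_r$ has coefficients in $\mathbb C(t)\cap\Q[[t]]\subset\Q(t)$, which contradicts the irreducibility of $L$. Therefore $r=n$ for almost all $p$.

Finally, $u_{W_n}(z)$ is a root of unity, because $W_n^m$ is rational. The product of the reciprocal roots of \eqref{euler} thus has absolute value $q^{dn(n-1)/2}$. By the proof of \autoref{general}, the extension of $M^\vee$ to $X$ is a twist by a Weil number of an isocrystal pure of weight $0$. Its weight is therefore $n-1$.
\end{proof}

\begin{remark}
The isocrystal in \autoref{cy} is the limit of the antecedents of $L$ along a subsequence. We do not prove that its connection is $L$ itself, that the polynomials \eqref{euler} have rational coefficients, or that the isocrystals for different $p$ come from one family in characteristic zero. In particular, Zagier's conjectural classification \cite{Za09} is not settled here.
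\end{remark}

\end{document}
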